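\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\At}{\mathsf{At}}
\newcommand{\GS}{\mathsf{GS}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\GL}{\mathsf{GL}^{*}}
\newcommand{\ML}{\mathsf{M}_L}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ZN}{\mathbb{Z}_N}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sff}{\mathsf{f}}

\title{Learning Guarded Programs with an Optimal Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algorithm $\GL$ learns the minimal automaton of a program in Guarded Kleene Algebra with Tests (GKAT) with $O(k|\Sigma|n(k+mn))$ membership queries. Here $n$ is the number of states, $k$ the number of atoms, $\Sigma$ the set of actions, and $m$ the length of the longest counterexample. In this paper, we determine the query complexity of the problem: it is $\Theta(kn^2)$, regardless of $\Sigma$ and $m$. The lower bound counts membership and equivalence queries together, and holds for randomised learners whose hypotheses have any fixed polynomial number of states. With as few equivalence queries as $\GL$ uses, and at least two primitive tests, the optimal number of membership queries is $\Theta(k|\Sigma|n^2)$. The bound $\Theta(kn^2)$ also holds for deterministic finite automata over $k$ letters. Thus no polynomial-time learner improves on the leading term of Rivest and Schapire's bound $O(kn^2+n\log m)$, while the second term is not needed as a query cost.
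\end{abstract}

\section{Introduction}

Active automata learning builds a model of a black-box system by putting questions to a teacher. In Angluin's setting \cite{Ang87}, a membership query asks whether a word belongs to the target language, and an equivalence query asks whether a hypothesis is correct and, if it is not, for a counterexample. Every query calls for experiments on the system, so the number of queries is the usual measure of cost.

Guarded Kleene Algebra with Tests (GKAT) \cite{SFH20} describes imperative programs built from uninterpreted actions, conditionals and loops. Zetzsche's thesis \cite[Ch.~3]{Zet23}, based on work with Silva and Sammartino \cite{ZSS22}, introduces a learning algorithm for it, called $\GL$. The main theorem on $\GL$ states that it terminates with the minimal GKAT automaton of the target \cite[\S3.5.2]{Zet23}. For $n$ states, $k$ atoms, actions $\Sigma$ and counterexamples of length at most $m$, it asks at most $n+1$ equivalence queries and $O(k|\Sigma|n(k+mn))$ membership queries \cite[\S3.6.2]{Zet23}.

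One can already do better by encoding the target as a deterministic finite automaton (DFA). For DFAs over $k$ letters, the best known bound is $O(kn^2+n\log m)$. It is due to Rivest and Schapire \cite{RS93}, and is shared by TTT \cite{IHS14} and $\mathsf{L}^{\#}$ \cite{VGRW22,Wis26}. The encoding has $k|\Sigma|+k$ letters, and so gives $O(k|\Sigma|n^2+n\log m)$ queries for GKAT. The known lower bounds \cite{BDGW97,KGV23} apply to every learning algorithm. They give order $kn^2$ if equivalence queries are scarce. But a bound that ignores the size of hypotheses cannot force more than $O(kn\log n)$ queries in total (Remark~\ref{rem:halving}). To our knowledge it has been open, even for DFAs, whether an efficient learner can get by with $o(kn^2)$ queries.

We settle the question for GKAT automata and for DFAs. Our contributions are the following.
\begin{itemize}
\item We give a \emph{lazy} learner that finds the minimal GKAT automaton in polynomial time with $O(kn^2+n\log m)$ queries, independently of $\Sigma$. An \emph{eager} variant keeps to $n+1$ equivalence queries (Theorem~\ref{thm:learn}).
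\item We remove the term $n\log m$ from both bounds, at the price of a factor $m^{O(\log\log m)}$ in the running time (Theorem~\ref{thm:nolog}).
\item We prove that, for every fixed $D$, a randomised learner whose hypotheses have at most $n^D$ states needs $\Omega(kn^2)$ queries in total. Hypotheses with $2^{n^{o(1)}}$ states still leave $kn^{2-o(1)}$ queries (Theorem~\ref{thm:total}). The query complexity is therefore $\Theta(kn^2)$ (Corollary~\ref{cor:tight}), and the same is true for DFAs (Corollary~\ref{cor:dfa}).
\item We prove that a learner with at most $(1-\epsilon)(k-1)n$ equivalence queries needs $\Omega(\epsilon^2k|\Sigma|n^2)$ membership queries (Theorem~\ref{thm:few}). Hence the factor $|\Sigma|$ disappears at about $kn$ equivalence queries, and not earlier.
\end{itemize}

\begin{center}
\begin{tabular}{l|c|c}
 & equivalence queries & membership queries\\ \hline
$\GL$ \cite{Zet23} & $n+1$ & $O(k|\Sigma|n(k+mn))$\\
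DFA encoding with \cite{RS93} & $O(n)$ & $O(k|\Sigma|n^2+n\log m)$\\
eager learner (Theorem~\ref{thm:nolog}) & $n+1$ & $O(k|\Sigma|n^2)$\\
lazy learner (Theorem~\ref{thm:nolog}) & $(k+1)n+1$ & $O(kn^2)$
\end{tabular}
\end{center}

\section{Overview of the Approach}

We first illustrate the lazy learner on an example, and then explain the idea of the lower bound.

\subsection{Finding Transitions Lazily}

Take the running example of \cite{Zet23}, the program $(\texttt{while}\ b\ \texttt{do}\ p);q$ with atoms $b,\overline b$. Its language is $L=\{\overline bqb,\ \overline bq\overline b,\ bp\overline bqb,\ bp\overline bq\overline b,\dots\}$. The lazy learner assumes that a state rejects an atom until a counterexample shows otherwise.

Suppose the teacher refutes the empty language with $\overline bqb$. This word becomes the first column of a table whose only row is $\varepsilon$. Returned a second time, it reveals a transition labelled $\overline bq$. The row of $\overline bq$ is zero, although $\overline bqb\in L$. We therefore add the column $b$, and $\overline bq$ becomes a second state. The counterexamples $\overline bqb$ and $\overline bq\overline b$ then show that this state accepts both atoms. Finally, $bp\overline bqb$ reveals a transition labelled $bp$. Its row equals that of $\varepsilon$, so it is a loop.

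The resulting hypothesis is correct. The table has three rows and two columns, against nine rows and four columns in the run of $\GL$ in \cite{Zet23}. In return, we asked six equivalence queries instead of two. No action was ever guessed, which is why the size of $\Sigma$ does not matter.

\subsection{Denying the Learner a Neutral Hypothesis}

Suppose a transition leads to one of $N$ states, and each membership query rules out only one of them. A learner can usually avoid these $N$ queries. It submits a \emph{neutral} hypothesis, one that follows the majority of the candidates on every word, for instance by letting the transition reject. Any counterexample then gives the right state away.

We construct targets for which neutral hypotheses are too large. The unknown transition puts a value $U\in\ZN$ into a register. The automaton reads $x\in\ZN^d$ and applies a publicly known permutation $g_x$. It then reads $y\in\ZN^d$, applies $g_y^{-1}$, and undoes the unknown transition to check whether the register holds $U$ again. If $x=y$ the word is accepted whatever $U$ is. If $x\ne y$ it is accepted for a bounded number of values of $U$. A neutral hypothesis must therefore decide whether $x=y$, which takes $N^d$ states. The target needs only $O(dN)$ states, as it stores just $g_x(U)$. So every small hypothesis has a counterexample that says almost nothing about $U$. The same $O(dN)$ states protect order $kN$ unknown transitions at once, and each of them costs order $N$ queries.

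\section{Guarded Kleene Algebra with Tests}

In this section we fix notation, following \cite{SFH20,Zet23}, and specify the learning model. Logarithms are binary, and $[n]=\{1,\dots,n\}$.

\subsection{Automata and Languages}

Let $\At$ be a set of $k\ge2$ \emph{atoms} and $\Sigma$ a finite non-empty set of \emph{actions}. In GKAT the atoms are the truth assignments to the primitive tests, but our arguments work for any $k\geq 2$. Put $\GS^-=(\At\cdot\Sigma)^*$ and $\GS=\GS^-\cdot\At$. The length of a \emph{guarded string} $z\in\GS$ is its number of atoms. We identify a language $L\subseteq\GS$ with its characteristic function. Its \emph{derivative} by $w\in\GS^-$ is $w^{-1}L=\{z\mid wz\in L\}$. We call $L$ \emph{deterministic} if, for all $w\in\GS^-$ and $\alpha\in\At$, at most one of the statements $w\alpha\in L$ and $(w\alpha p)^{-1}L\ne\emptyset$, for $p\in\Sigma$, is true.

A \emph{GKAT automaton} $H$ has a finite set $X$ of states, an initial state, and a map $\delta\colon X\to(\{0,1\}+\Sigma\times X)^{\At}$. A state $x$ accepts $\alpha$ if $\delta(x)(\alpha)=1$. It accepts $\alpha pz$ if $\delta(x)(\alpha)=(p,y)$ and $y$ accepts $z$; we call $\alpha p$ the \emph{label} of this transition. The language $\sem H$ of the initial state is deterministic. Each of its non-empty derivatives is the language of a state, so it has at most $|X|+1$ derivatives. An automaton is \emph{normal} if every transition leads to a state with non-empty language.

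If $L\neq\emptyset$ is accepted by an automaton, its \emph{minimisation} $\ML$ has the non-empty derivatives of $L$ as states. On the atom $\alpha$, the state $K$ accepts if $\alpha\in K$, moves to $(\alpha p)^{-1}K$ with action $p$ if that derivative is non-empty, and otherwise rejects. Every normal automaton that accepts $L$ and has as many states as $\ML$ is isomorphic to $\ML$ \cite[\S3.4.2]{Zet23}. For $L=\emptyset$, the minimisation is a single rejecting state. By the number of states of a target $L$ we mean that of $\ML$.

\subsection{Learners and Teachers}

A \emph{membership query} $z\in\GS$ is answered with $L(z)$. An \emph{equivalence query} is a GKAT automaton $H$. If $\sem H=L$ the learner has finished. Otherwise the teacher returns a word on which $\sem H$ and $L$ differ. The choice of this counterexample may depend on the earlier queries. Requiring a final, successful equivalence query costs at most one query.

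Our algorithms are deterministic and do not know $n$. Our lower bounds allow the learner to know $n$, to toss coins, and to compute without limit. Given $n$, we call a learner \emph{$B$-bounded} if, on targets with at most $n$ states, its hypotheses have at most $B$ states for as long as all counterexamples have had length at most $n$. A learner whose running time is at all times polynomial in $k$, $|\Sigma|$, $n$ and the longest counterexample so far is $n^D$-bounded for a constant $D$, provided $k$ and $|\Sigma|$ are polynomial in $n$.

\section{Learning $\ML$}

In this section, $L$ is a target with $n$ states, and $t\le kn$ is the number of pairs of a state and an atom on which $\ML$ does not reject.

\subsection{The Algorithm}

The learner maintains finite sets $S\subseteq\GS^-$, $E\subseteq\GS$, $F\subseteq S\times\At$ and $\Delta\subseteq S\times\At\times\Sigma$. For $w\in\GS^-$ let $\row(w)=(L(we))_{e\in E}$. Answers to membership queries are stored and never asked for twice. The following invariant will hold.
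\begin{itemize}
\item[(I1)] The rows of the words in $S$ are non-zero and pairwise distinct. Every word in $S$ other than $\varepsilon$ is of the form $s\alpha p$ with $(s,\alpha,p)\in\Delta$.
\item[(I2)] If $(s,\alpha)\in F$, then $s\alpha\in L$. If $(s,\alpha,p)\in\Delta$, then $\row(s\alpha p)\ne0$.
\end{itemize}
The data are \emph{closed} if for each $(s,\alpha,p)\in\Delta$ the row of $s\alpha p$ is the row of a word in $S$.

\begin{definition}
The \emph{hypothesis} for closed data has states $S$, initial state $\varepsilon$, and
\[
\delta(s)(\alpha)=\begin{cases}
1&\text{if }(s,\alpha)\in F,\\
(p,s')&\text{if }(s,\alpha,p)\in\Delta,\ s'\in S\text{ and }\row(s')=\row(s\alpha p),\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

This is well-defined: $s'$ is unique by (I1), and by (I2) and the determinism of $L$ each pair $(s,\alpha)$ occurs at most once in $F$ and $\Delta$ together. The \emph{lazy} and the \emph{eager} learner proceed as follows. They differ only in step 2(a).

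\begin{enumerate}
\item Submit the one-state automaton that rejects everything, and stop if it is correct. Otherwise let $z\in L$ be the counterexample, and put $S=\{\varepsilon\}$, $E=\{z\}$, $F=\Delta=\emptyset$.
\item Repeat until nothing changes:
\begin{enumerate}
\item (Eager learner only.) For all $s\in S$, $\alpha\in\At$ and $p\in\Sigma$, add $(s,\alpha)$ to $F$ if $s\alpha\in L$, and add $(s,\alpha,p)$ to $\Delta$ if $\row(s\alpha p)\ne0$.
\item If some $(s,\alpha,p)\in\Delta$ has $\row(s\alpha p)\notin\row(S)$, add one such word $s\alpha p$ to $S$.
\end{enumerate}
\item Submit the hypothesis $H$, and stop if it is correct. Otherwise let $z=\alpha_1p_1\cdots\alpha_\ell p_\ell\alpha_{\ell+1}$ be the counterexample, and put $z_i=\alpha_{i+1}p_{i+1}\cdots\alpha_{\ell+1}$. Let $\varepsilon=s_0,\dots,s_r$ be the longest run of $H$ along $z$, so that $r\le\ell$ and $\delta(s_{i-1})(\alpha_i)=(p_i,s_i)$ for $i\in[r]$. Write $\beta_i=L(s_iz_i)$. The bit $\beta_0=1-\sem H(z)$ is known. Query $\beta_r$.
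\begin{enumerate}
\item If $\beta_r=\beta_0$ and $r=\ell$, add $(s_r,\alpha_{r+1})$ to $F$.
\item If $\beta_r=\beta_0$ and $r<\ell$, add $(s_r,\alpha_{r+1},p_{r+1})$ to $\Delta$. If the row of $s_r\alpha_{r+1}p_{r+1}$ is zero, also add $z_{r+1}$ to $E$.
\item If $\beta_r\ne\beta_0$, find a \emph{breakpoint}, an index $i<r$ with $\beta_i\ne\beta_{i+1}$, and add $z_{i+1}$ to $E$.
\end{enumerate}
Return to step 2.
\end{enumerate}

Step 3(c) is the counterexample analysis of Rivest and Schapire \cite{RS93}, who find the breakpoint by binary search.

\subsection{Correctness and Complexity}

We begin by showing that every counterexample leads to progress.

\begin{lemma}\label{lem:progress}
The algorithm maintains \textup{(I1)} and \textup{(I2)}. Each counterexample in step 3 has one of two effects:
\begin{enumerate}
\item[(i)] $F$ or $\Delta$ gains an element and $E$ is unchanged; or
\item[(ii)] $E$ gains one element, and $S$ grows in the following step 2.
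\end{enumerate}
Step 3(c) always has effect \textup{(ii)}, and so does every counterexample of the eager learner.
\end{lemma}

\begin{proof}
Step 1 establishes the invariant, and step 2 preserves it. Adding a column keeps non-zero rows non-zero and distinct rows distinct. It remains to examine step 3.
\begin{itemize}
\item In case (a), suppose $(s_r,\alpha_{r+1})$ were already in $F$. Then $H$ accepts $z$, so $\beta_0=0$, while $\beta_r=1$ by (I2). This is a contradiction. So the pair is new, $H$ rejects $z$, and $\beta_r=\beta_0=1$, as (I2) requires. The case cannot arise for the eager learner, who would have added the pair in step 2.
\item In case (b), the run stops early. So the triple is new, $H$ rejects $z$, and $\beta_r=1$. That is, $wz_{r+1}\in L$ for $w=s_r\alpha_{r+1}p_{r+1}$. If $\row(w)\ne0$ we have effect (i); the eager learner would have added such a triple in step 2. If $\row(w)=0$, then $z_{r+1}$ is a new column that makes $\row(w)$ non-zero. On the old columns $\row(w)$ differs from all rows of $S$ by (I1), so $S$ grows.
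\item In case (c), let $w=s_i\alpha_{i+1}p_{i+1}$. On the old columns, $\row(w)$ agrees with $\row(s_{i+1})$, and hence with no other row of $S$. Moreover, $L(wz_{i+1})=\beta_i\ne\beta_{i+1}=L(s_{i+1}z_{i+1})$. So $z_{i+1}$ is a new column that separates $w$ from $s_{i+1}$, and $S$ grows.\qedhere
\end{itemize}
\end{proof}

Counting the two effects gives the first upper bounds.

\begin{theorem}\label{thm:learn}
Both learners terminate with an automaton isomorphic to $\ML$. Their hypotheses have at most $n$ states, and they search for at most $n-1$ breakpoints. Apart from these searches:
\begin{itemize}
\item the lazy learner asks at most $t+n+1\le(k+1)n+1$ equivalence queries and $O(tn)\subseteq O(kn^2)$ membership queries;
\item the eager learner asks at most $n+1$ equivalence queries and $O(k|\Sigma|n^2)$ membership queries.
\end{itemize}
With binary search, the breakpoints cost $O(n\log m)$ further membership queries, and both learners run in polynomial time.
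\end{theorem}

\begin{proof}
If $L=\emptyset$, the learners stop in step 1. Let $L\ne\emptyset$. By (I1), the words in $S$ have distinct non-empty derivatives, so $|S|\le n$. By (I2), the elements of $F$ and $\Delta$ give distinct pairs $(s^{-1}L,\alpha)$ on which $\ML$ does not reject, so $|F|+|\Delta|\le t$. Hence effect (i) occurs at most $t$ times and effect (ii) at most $n-1$ times. In particular $|E|\le n$. Adding the first and the last equivalence query gives the stated numbers.

The lazy learner fills at most $1+|\Delta|\le t+1$ rows of length at most $n$, and queries one bit $\beta_r$ per counterexample. Since $t\ge n$, these are $O(tn)$ queries. The eager learner fills at most $1+k|\Sigma|n$ rows, and queries at most $kn$ words $s\alpha$ and $n-1$ bits $\beta_r$. A binary search takes at most $\lceil\log m\rceil$ queries. All queried words have length at most $n+m$, and the time bound follows.

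The final hypothesis accepts $L$, so each of the $n$ non-empty derivatives of $L$ is the language of one of its states. As it has at most $n$ states, it has exactly $n$, and all have non-empty languages. It is thus normal, and isomorphic to $\ML$.
\end{proof}

\subsection{Long Counterexamples}

We now find all breakpoints with $O(kn^2)$ queries, however long the counterexamples are. The idea is to predict the bits $\beta_i$ by a majority vote, as in the halving algorithm \cite{Lit88}, and to check the prediction in only two places. To keep $\Sigma$ out of the bound, we first observe that few actions are involved.

\begin{lemma}\label{lem:labels}
Every factor $\alpha p$ of a word $s_iz_i$ in step 3 is the label of a transition of $\ML$.
\end{lemma}

\begin{proof}
Since $s_i^{-1}L\ne\emptyset$, the word $s_i$ labels a path in $\ML$. If $z\in L$, then $z$ has an accepting run in $\ML$. If $z\notin L$, then $H$ accepts $z$, so each of its labels comes from a triple $(s,\alpha,p)\in\Delta$. For such a triple $(s\alpha p)^{-1}L\ne\emptyset$ by (I2).
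\end{proof}

For each atom $\alpha$ separately, the learner numbers the actions that follow $\alpha$ in the words $s_iz_i$ as $1,2,\dots$, in the order in which it meets them. Let $\widetilde w$ be the word $w$ with actions replaced by these numbers. The learner also keeps a set $R$ of pairs $(\widetilde w,L(w))$, initially empty, and an integer $\nu$, initially $1$. The numbering, $R$ and $\nu$ persist from one search to the next. Let $V_\nu$ be the set of GKAT automata with states $[\nu]$, initial state $1$ and actions $[\nu]$ that agree with $R$. Then
\begin{equation}\label{eq:V}
|V_\nu|\le(\nu^2+2)^{k\nu}.
\end{equation}
To find a breakpoint, repeat the following.
\begin{itemize}
\item If $r\le2^{k\nu}$, use binary search and stop.
\item Otherwise, if $V_\nu$ is empty, double $\nu$.
\item Otherwise, perform a \emph{vote}. Put $\widehat\beta_0=\beta_0$ and $\widehat\beta_r=\beta_r$. For $0<i<r$, let $\widehat\beta_i$ be a value that at least half of the automata in $V_\nu$ take on $\widetilde{s_iz_i}$. Choose $i$ with $\widehat\beta_i\ne\widehat\beta_{i+1}$, query $\beta_i$ and $\beta_{i+1}$, and record both answers in $R$. Stop if they differ.
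\end{itemize}

\begin{theorem}\label{thm:nolog}
With this search, the lazy learner asks $O(kn^2)$ queries in total, and the eager learner asks $O(k|\Sigma|n^2)$ membership queries and at most $n+1$ equivalence queries, whatever the length of the counterexamples. The running time is $m^{O(\log\log m)}$ times a polynomial.
\end{theorem}

\begin{proof}
We first show that $V_\nu\ne\emptyset$ whenever $\nu\ge n$. For each atom $\alpha$, at most $n$ labels $\alpha p$ occur in $\ML$, one per state. By Lemma~\ref{lem:labels}, the current numbering for $\alpha$ extends to an injection of these labels into $[n]$. Relabel $\ML$ accordingly, and pad it with unreachable states. The result lies in $V_\nu$. Consequently $\nu<2n$ at all times.

If a vote fails, then $\beta_i=\beta_{i+1}$ although $\widehat\beta_i\ne\widehat\beta_{i+1}$. So one of the two predictions was wrong, and its index is neither $0$ nor $r$. Recording the answer removes at least half of $V_\nu$. By \eqref{eq:V}, at most $1+k\nu\log(\nu^2+2)$ votes fail for each value of $\nu$. These values are powers of two below $2n$, so $O(kn\log 2n)$ votes fail in the whole run. Each vote takes two queries. Each of the at most $n-1$ searches ends with a successful vote or with a binary search of at most $k\nu<2kn$ queries. The searches thus cost $O(kn^2)$ queries, and Theorem~\ref{thm:learn} accounts for the rest.

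Finally, $V_\nu$ is only computed when $k\nu<\log m$. The right-hand side of \eqref{eq:V} is then $m^{O(\log\log m)}$.
\end{proof}

\section{Lower Bounds}

We prove both lower bounds by choosing the target at random and showing that the learner must be lucky many times.

\subsection{Counting Lucky Guesses}

A \emph{random table} is a random function from a finite set of \emph{cells} to a finite set of values. The values of different cells need not be independent. A \emph{probing procedure} is a deterministic, adaptive procedure that accesses the table by two operations.
\begin{itemize}
\item It may \emph{open} a cell, and so learn its value.
\item It may \emph{test} a predicate on the values of some specified cells. If the predicate is true, the test is a \emph{hit} and those cells are opened. Otherwise it is a \emph{miss}, and the procedure learns only this.
\end{itemize}
A test is \emph{$\theta$-unlikely} if its predicate has probability at most $\theta$ conditional on the values of the currently open cells. Earlier misses are not part of this condition. The next lemma shows that we can afford to ignore them.

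\begin{lemma}\label{lem:luck}
Suppose all tests of a probing procedure $P$ are $\theta$-unlikely. Let $\tau\geq Y\ge1$ be integers with $\tau\le Y/(6\theta)$. Then $P$ has $Y$ or more hits among its first $\tau$ tests with probability at most $2^{-Y}$.
\end{lemma}

\begin{proof}
Fix $I\subseteq[\tau]$ with $|I|=Y$. Let $P_I$ imitate $P$, with the following changes. It treats every test with index outside $I$ as a miss, without evaluating it. It stops at a miss with index in $I$. It also stops if the next step is undefined, or is a test that is not $\theta$-unlikely. If the first $Y$ hits of $P$ have the indices $I$, then $P_I$ behaves like $P$ up to that point, and has $Y$ hits.

Consider a history of $P_I$ that leads up to a test with index in $I$. All tests evaluated so far were hits, so their outcomes are determined by open cells. The history therefore occurs for exactly those tables that have the observed values in the open cells. Conditional on the history, the next test is thus a hit with probability at most $\theta$. Hence $P_I$ has $Y$ hits with probability at most $\theta^Y$. Summing over $I$ gives the bound $\binom\tau Y\theta^Y\le(3\tau\theta/Y)^Y\le2^{-Y}$.
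\end{proof}

\subsection{Permutations with Few Agreements}

Let $c_1,\dots,c_{d-1}$ be permutations of $\ZN$. For $x\in\ZN^d$, define permutations of $\ZN$ by
\[
h^x_1(u)=u+x_1,\qquad h^x_{\ell+1}(u)=c_\ell(h^x_\ell(u))+x_{\ell+1},\qquad g_x=h^x_d.
\]
We need distinct $g_x$ to agree rarely. The first bound below gives the optimal order for fixed $d$, and the second is better for large $d$.

\begin{lemma}\label{lem:code}
Let $d\ge2$, and let $N\equiv2\pmod3$ be a prime with $N\ge10d\log N$. Put $T=\min\{3^d,\,7d\log N\}$. The permutations $c_\ell$ can be chosen so that, for all $x\ne y$, the equation $g_x(u)=g_y(u)$ has at most $T$ solutions.
\end{lemma}

\begin{proof}
For the first bound take $c_\ell(u)=u^3$, which is a permutation since $3\nmid N-1$. Then $h^x_\ell$ is given by a monic polynomial of degree $3^{\ell-1}$. We show by induction on $\ell$ that this polynomial determines $x_1,\dots,x_\ell$. This is clear for $\ell=1$. Suppose $P^3+x_{\ell+1}=Q^3+y_{\ell+1}$, where $P$ and $Q$ are the polynomials for $h^x_\ell$ and $h^y_\ell$. Then $(P-Q)(P^2+PQ+Q^2)$ is constant. The second factor has positive degree, with leading coefficient $3\ne0$. So $P=Q$ and $x_{\ell+1}=y_{\ell+1}$, which completes the induction. For $x\neq y$, the difference $g_x-g_y$ is thus given by a non-zero polynomial with at most $3^{d-1}$ roots.

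For the second bound choose the $c_\ell$ independently and uniformly. Put $\lambda=\lceil2d\log N\rceil$. The assumptions give $9\le\lambda\le N/4$ and $3\lambda\le7d\log N$. Fix $x\ne y$, and let $\ell$ be the last index at which they differ. Then $g_x(u)=g_y(u)$ if and only if $h^x_\ell(u)=h^y_\ell(u)$. For $\ell=1$ there is no solution. For $\ell>1$ the equation reads
\[
c_{\ell-1}(A(u))-c_{\ell-1}(B(u))=y_\ell-x_\ell\ne0,
\]
where $A=h^x_{\ell-1}$ and $B=h^y_{\ell-1}$ are independent of $c_{\ell-1}$. Condition on $A$ and $B$. A solution $u$ has $A(u)\ne B(u)$, and the pair $\{A(u),B(u)\}$ meets the pairs of at most two other points. So among $3\lambda$ solutions there are $\lambda$ with disjoint pairs. Exposing the values of $c_{\ell-1}$ one pair at a time, we see that $\lambda$ given points with disjoint pairs are all solutions with probability at most $(N-2\lambda)^{-\lambda}\le(2/N)^\lambda$. There are therefore $3\lambda$ solutions with probability at most
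\[
\binom N\lambda(2/N)^\lambda\le2^\lambda/\lambda!\le2^{-\lambda}\le N^{-2d}.
\]
As there are fewer than $N^{2d}$ pairs $x\ne y$, some choice works for all of them.
\end{proof}

\subsection{The Hard Targets}

Fix $N,d,T$ and permutations $c_\ell$ as in Lemma~\ref{lem:code}, and put $c_0=c_d=\mathrm{id}$. We use a single action $p$, and omit it from the notation: it follows every atom but the last. Choose distinct atoms $\sa,\sbb$. Let $\sff$ be a third atom if $k\ge3$, and let $\sff=\sbb$ if $k=2$. Put $J=\At\setminus\{\sff\}$.

The secret is a family $\pi=(\pi_j)_{j\in J}$ of permutations of $\ZN$. We regard it as a table in which the cell $\kappa=(j,i)$ has the value $\pi(\kappa)=\pi_j(i)$. For cells $\kappa=(j,i)$ and $\kappa'=(j',i')$, and for $x,y\in\ZN^d$, put
\[
u(\kappa,x)=\sa^{i}\,\sbb\,j\;\sa^{x_1}\sbb\cdots\sa^{x_d}\sbb,\qquad
v(\kappa',y)=\sa^{y_d}\sbb\cdots\sa^{y_1}\sbb\;j'\,\sa^{i'}\,\sff .
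\]
A word $u(\kappa,x)v(\kappa',y)$ is called \emph{well-formed}. Its exponents may be any natural numbers, and are read modulo $N$. When the teacher forms such a word, it uses exponents below $N$. A well-formed word determines its parameters $\kappa,x,\kappa',y$, and has no well-formed proper prefix.

\begin{definition}
The language $L_\pi$ consists of the well-formed words $u(\kappa,x)v(\kappa',y)$ with $g_x(\pi(\kappa))=g_y(\pi(\kappa'))$.
\end{definition}

\begin{lemma}\label{lem:size}
$L_\pi$ is accepted by a GKAT automaton with $(2d+4)N$ states.
\end{lemma}

\begin{proof}
A state consists of a phase and a register $\rho\in\ZN$, initially $0$. The automaton passes through the following $2d+4$ phases, and rejects every atom that is not mentioned.
\begin{itemize}
\item In the first phase, $\sa$ increments $\rho$, and $\sbb$ ends the phase.
\item The next phase reads one atom $j\in J$ and applies $\pi_j$ to $\rho$.
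\item In the forward phases $\ell=1,\dots,d$, the atom $\sa$ increments $\rho$, and $\sbb$ applies $c_\ell$ and ends the phase.
\item In the backward phases $\ell=d,\dots,1$, the atom $\sa$ decrements $\rho$, and $\sbb$ applies $c_{\ell-1}^{-1}$ and ends the phase.
\item The next phase reads one atom $j'\in J$ and applies $\pi_{j'}^{-1}$.
\item In the last phase, $\sa$ decrements $\rho$, and $\sff$ is accepted if $\rho=0$.
\end{itemize}
Only well-formed words can be accepted. On such a word, the final value of the register is $\pi_{j'}^{-1}(g_y^{-1}(g_x(\pi_j(i))))-i'$.
\end{proof}

Not every GKAT automaton is equivalent to a program, but with two primitive tests these ones are.

\begin{remark}\label{rem:program}
For $k\ge3$, every state above is equivalent to a GKAT program. We argue from the last phase to the first. In the last phase, the state with register $\rho$ is equivalent to
\[
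(\texttt{assert}\ \sa;p)^\rho;\ \big(\texttt{while}\ \sa\ \texttt{do}\ (\texttt{assert}\ \sa;p)^N\big);\ \texttt{assert}\ \sff .
\]
A state that reads $j$ or $j'$ is a case distinction over states of the next phase. Any other state lies on a cycle of $N$ transitions on $\sa$. Let $e_i$ be a program for the state reached from it by $\sa^i\sbb$. Put $t_N=\texttt{assert}\ \neg\sff$ and, for $0\le i<N$,
\[
t_i=\texttt{if}\ \sa\ \texttt{then}\ (p;t_{i+1})\ \texttt{else}\ (\texttt{assert}\ \sbb;p;e_i).
\]
The state is equivalent to $\texttt{assert}\ \neg\sff;\ \texttt{while}\ \neg\sff\ \texttt{do}\ t_0$. Indeed, the body either goes once round the cycle, after which the loop must continue, or runs some $e_i$, which ends on $\sff$ and so ends the loop.
\end{remark}

\subsection{The Total Number of Queries}

We can now prove our main result.

\begin{theorem}\label{thm:total}
There are absolute constants $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, $k\ge2$ and $|\Sigma|\geq1$, and let $D$ be an integer with $1\le D\le n^{1/4}$. For every randomised $n^D$-bounded learner there are a target with at most $n$ states and a teacher such that, with probability at least $1/2$, the learner asks more than
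\[
\frac{c\,kn^2}{D^2\min\{9^D,\;D\log n\}}
\]
queries, membership and equivalence queries counted together.
\end{theorem}

\begin{proof}
Put $d=2D$ and $Z=(n-2)/(2d+4)$. By the prime number theorem for arithmetic progressions, there is a prime $N\equiv2\pmod3$ with $Z/2\le N\le Z$ once $n_0$ is large. Then $N\ge n/(17D)\ge n^{3/4}/17$. For large $n_0$ we thus have $N\ge168\,d\log N$ and $N\ge2\sqrt n$. So Lemma~\ref{lem:code} applies, and
\[
T\ge2,\qquad N\ge24T,\qquad N^d>n^D+1 .
\]
By Lemma~\ref{lem:size}, every $L_\pi$ has at most $n-2$ states. Well-formed words with exponents below $N$ have length at most $(2d+2)N+2\le n$.

Choose the $\pi_j$ independently and uniformly, and fix the learner's coins. Put
\[
Y=\lceil|J|N/4\rceil,\qquad\theta=2T/N .
\]
We describe a probing procedure that runs the learner and answers its queries, until the $Y$-th hit.

\emph{Predictions.} The \emph{prediction} for a well-formed word $w=u(\kappa,x)v(\kappa',y)$ is defined from the open cells. If $\kappa$ and $\kappa'$ are both open, it is the true value $L_\pi(w)$. Otherwise it is $1$ if $\kappa=\kappa'$ and $x=y$, and $0$ in all other cases. To \emph{test $w$} is to test, on the cells $\kappa$ and $\kappa'$, the predicate that $L_\pi(w)$ differs from the prediction. Whatever the outcome, the procedure then knows $L_\pi(w)$. After each hit, it opens all cells of any permutation $\pi_j$ that has more than $N/2$ open cells.

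\emph{All tests are $\theta$-unlikely.} At the time of a test, each $\pi_j$ is either completely open or has at least $N/2$ closed cells. Conditional on the open cells, the $\pi_j$ are independent and uniform among their completions. There are three cases.
\begin{itemize}
\item If both cells are open, or if $\kappa=\kappa'$ and $x=y$, the prediction is correct.
\item If $\kappa=\kappa'$ is closed and $x\ne y$, then $\pi(\kappa)$ is uniform on at least $N/2$ values. At most $T$ of them put $w$ into $L_\pi$. A hit has probability at most $2T/N$.
\item If $\kappa\ne\kappa'$ and, say, $\kappa$ is closed, condition also on $\pi(\kappa')$. Then $\pi(\kappa)$ is uniform on at least $N/2-1$ values. At most one of them puts $w$ into $L_\pi$, since $g_x$ is injective. A hit has probability at most $4/N\le\theta$.
\end{itemize}

\emph{Some cell is closed.} A hit opens at most two cells directly, and completing permutations at most doubles the number of open cells. So before the $Y$-th hit at most $4(Y-1)<|J|N$ cells are open.

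\emph{Answering queries.} A membership query is answered with $0$ if the word is not well-formed, and by testing it otherwise. For an equivalence query $H$, take the first closed cell $\kappa$. The language $\sem H$ has at most $n^D+1<N^d$ derivatives. So there are $x\ne x'$ such that $u(\kappa,x)$ and $u(\kappa,x')$ have the same derivative. Then $H$ gives the same verdict on
\[
u(\kappa,x)\,v(\kappa,x)\qquad\text{and}\qquad u(\kappa,x')\,v(\kappa,x),
\]
whose predictions are $1$ and $0$. Test the one on which $H$ contradicts the prediction. On a miss the prediction is right, and the word is returned as a counterexample. On a hit, start again with the same $H$ and the new set of open cells.

For each $\pi$ these answers are truthful and depend only on $\pi$ and the queries. They define a teacher for $L_\pi$, who from the $Y$-th hit on gives arbitrary truthful answers. Until then all counterexamples have length at most $n$, so the bound on the size of $H$ is in force.

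\emph{Counting.} No hypothesis is accepted before the $Y$-th hit, and each query causes at most one miss. Put $Q=\lfloor YN/(24T)\rfloor$. If the learner finishes within $Q$ queries, there are $Y$ hits among the first $Q+Y$ tests. Since $N\ge24T$, we have $Q+Y\le YN/(12T)=Y/(6\theta)$. By Lemma~\ref{lem:luck}, this event has probability at most $2^{-Y}\le1/2$.

This holds for every choice of the coins. Hence for some fixed $\pi$ the learner finishes within $Q$ queries with probability at most $1/2$ over its coins. Finally, $|J|\ge k/2$ gives $Q+1>kN^2/(192T)$. The claim follows from $N\ge n/(17D)$ and $T\le\min\{9^D,14D\log n\}$.
\end{proof}

Together with Theorem~\ref{thm:nolog}, this determines the query complexity.

\begin{corollary}\label{cor:tight}
Fix $D\ge1$. For all $k\ge2$, all $\Sigma$ and all large $n$, the optimal worst-case number of queries for learning GKAT automata with at most $n$ states, using hypotheses with at most $n^D$ states, is $\Theta(kn^2)$. The constants depend only on $D$. For $k\ge3$, the lower bound holds already for the languages of GKAT programs.
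\end{corollary}

Some restriction on the hypotheses is necessary.

\begin{remark}\label{rem:halving}
Suppose $n$ is known and hypotheses may be arbitrarily large. The halving algorithm \cite{Lit88} submits the set of words accepted by a strict majority of the $n$-state automata that are still consistent. This language has finitely many derivatives. It is deterministic, because any two of its words are accepted by a common automaton. So it is accepted by a GKAT automaton. Each counterexample removes at least half of the candidates, and $O(kn\log(2n|\Sigma|))$ queries suffice. For DFAs the same argument gives $O(kn\log 2n)$.
\end{remark}

\subsection{Few Equivalence Queries}

We conclude by showing that the lazy learner cannot do without its additional equivalence queries. The result adapts to actions the known lower bound for DFAs with few equivalence queries \cite{BDGW97,KGV23}. It needs no restriction on the hypotheses.

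\begin{theorem}\label{thm:few}
Let $0<\epsilon<1$ and $n\ge192/\epsilon^2$. For every randomised learner there are a target with at most $n$ states and a teacher such that, with probability at least $1/2$, the learner asks more than $(1-\epsilon)(k-1)n$ equivalence queries or more than $\epsilon^2k|\Sigma|n^2/192$ membership queries.
\end{theorem}

\begin{proof}
Fix an atom $\sa$ and an action $p_0$, and put $h=\lfloor\epsilon n/2\rfloor\ge\epsilon n/4$. The cells are the pairs $(i,\alpha)$ with $0\le i<n-h$ and $\alpha\ne\sa$. They receive independent uniform values $(p,\ell)\in\Sigma\times\{0,\dots,h-1\}$. The \emph{candidate} for this cell and value is the word
\[
(\sa p_0)^i\,\alpha p\,(\sa p_0)^\ell\,\sa .
\]
The target contains, for each cell, the candidate for its value. It is accepted by an automaton with a chain of $n-h$ states that counts $i$, and a chain of $h$ states that counts down $\ell$.

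Fix the learner's coins. A membership query for a candidate of a closed cell is answered by testing whether the cell has the corresponding value. All other membership queries can be answered from the open cells. For an equivalence query $H$, take a closed cell. If $H$ accepts none of its candidates, open the cell and return its true candidate. Otherwise test a candidate that $H$ accepts. On a miss return it, and on a hit start again. Once all cells are open, answer truthfully in any way. All tests are $\theta$-unlikely for $\theta=1/(|\Sigma|h)$.

Suppose the learner finishes with $q\le(1-\epsilon)(k-1)n$ equivalence queries and at most $M=\epsilon^2k|\Sigma|n^2/192$ membership queries. Then all $(k-1)(n-h)$ cells have been opened, at most $q$ of them without a hit. So there are at least $Y=\lceil\epsilon(k-1)n/2\rceil$ hits, and $q+Y\le kn$. Each query causes at most one miss, so $Y$ hits occur among the first $\lfloor M\rfloor+kn$ tests. The assumption on $n$ gives $kn\le M$, and hence
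\[
M+kn\le\frac{\epsilon^2k|\Sigma|n^2}{96}\le\frac{Y|\Sigma|h}{6}=\frac Y{6\theta}.
\]
By Lemma~\ref{lem:luck}, this happens with probability at most $1/2$. As before, we average over the coins and fix a target.
\end{proof}

The targets in this proof are finite deterministic languages, and so are defined by loop-free programs. For $k\ge4$ and $\epsilon=1/2$, the theorem covers all learners that ask at most $n+1$ equivalence queries, as $\GL$ does. For them, the bound $O(k|\Sigma|n^2)$ of the eager learner is optimal.

\section{Comparison with Deterministic Finite Automata}

The hard targets of Theorem~\ref{thm:total} use only one action, and so the result carries over to the classical setting.

\begin{corollary}\label{cor:dfa}
Consider DFAs with at most $n$ states over $k\ge2$ letters.
\begin{enumerate}
\item They can be learned with $O(kn^2)$ queries, whatever the length of the counterexamples, using hypotheses with at most $n+1$ states.
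\item Theorem~\ref{thm:total} holds for them. It also holds for Mealy machines with two outputs, where a membership query returns the whole output word.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first point, let $K\subseteq A^*$ be the target. Take the atoms $A+\{\$\}$ and one action, omitted as before, and run the lazy learner of Theorem~\ref{thm:nolog} on $L=K\$$. This target has at most $n$ states. Membership queries outside $A^*\$$ are answered with $0$. By (I2), hypotheses have transitions only on $A$ and accept only on $\$$. Adding a sink turns them into DFAs, and a counterexample $w$ for the DFA gives the counterexample $w\$$.

For the second point, view $L_\pi$ as a language over the alphabet $\At$. An accepting state and a sink turn the automaton of Lemma~\ref{lem:size} into a DFA with at most $n$ states. The proof of Theorem~\ref{thm:total} uses hypotheses only through the bound on their number of derivatives, so it applies unchanged. For Mealy machines, output $1$ exactly on the last letter of a word in $L_\pi$, and regard a hypothesis as accepting the words on which its last output is $1$. Two prefixes that reach the same state then give the same verdict on every non-empty suffix, as the proof requires. An input word has at most one well-formed prefix, so its whole output is found by at most one test.
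\end{proof}

In particular, for alphabets of size polynomial in $n$, every polynomial-time learner for DFAs or Mealy machines needs $\Omega(kn^2)$ queries. The bound $O(kn^2+n\log m)$ of \cite{RS93,IHS14,VGRW22} is thus optimal up to a constant factor throughout the range $n\le m\le2^{O(kn)}$.

\section{Related Work}

The closest work is the algorithm $\GL$ \cite{ZSS22,Zet23}, from which we take the learning problem, the minimisation, and the treatment of zero rows as rejection. The thesis shortens the list of suffixes added per counterexample, and asks whether the more efficient techniques for DFAs have analogues for GKAT. Our eager learner with binary search is essentially the algorithm of Rivest and Schapire \cite{RS93} in this setting. Drawing new letters from counterexamples is a familiar idea from learning over large alphabets \cite{HSM11,IWS25}. The lazy learner applies it to each state and atom separately, and relies on the determinism of guarded languages to find at most one action for each.

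Query bounds that do not depend on $m$ follow from the general theory of certificates \cite{HPRW96}. In this way Chase and Freitag \cite{CF20} obtain $O(n^3\log n)$ queries for DFAs over two letters. Theorem~\ref{thm:nolog} also rests on halving \cite{Lit88}, but uses it only to locate breakpoints, so that a halving step costs two queries.

Lower bounds and trade-offs for DFAs were studied by Balc\'azar, D\'iaz, Gavald\`a and Watanabe \cite{BDGW94,BDGW97}, and improved by Kruger, Garhewal and Vaandrager \cite{KGV23}. Wi{\ss}mann \cite{Wis26} recently formalised the upper bound for $\mathsf L^{\#}$ and some lower bounds in Agda. The idea of refuting each small hypothesis by a word on which almost all targets agree is Angluin's method of approximate fingerprints \cite{Ang90}, which she used against learners without membership queries. Theorem~\ref{thm:total} needs targets that withstand both kinds of queries for order $kn^2$ steps. Testing equality by evaluating polynomials is a standard technique, as is the union bound over the positions of successes in Lemma~\ref{lem:luck}.

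\section{Discussion and Future Work}

We have shown that learning a GKAT automaton with hypotheses of polynomial size takes $\Theta(kn^2)$ queries, and that the same holds for DFAs. The number of actions matters only when there are fewer than about $kn$ equivalence queries, and the length of counterexamples does not affect the optimal number of queries.

Some questions remain. Our polynomial-time learner meets the optimal bound for $m\le2^{O(kn)}$. For longer counterexamples we meet it in slightly superpolynomial time, and we do not know whether this can be avoided.

We have not determined how the complexity falls from $kn^2$ to $kn\log n$ as hypotheses grow from polynomial to unbounded size, and we do not claim that the dependence on $D$ in Theorem~\ref{thm:total} is sharp. This matters for learners that run in time polynomial in $k$ when $k$ is superpolynomial in $n$. For them the theorem gives $kn^{2-o(1)}$ queries as long as $k$ and $|\Sigma|$ are at most $2^{n^{o(1)}}$.

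Finally, all our bounds concern the worst case. It would be useful to compare the lazy and the eager learner in an implementation, where equivalence queries have to be approximated by testing.

\end{document}
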